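\documentclass{amsart}
\usepackage{amscd, amssymb, amsmath, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\to{\longrightarrow}
\def\codim{\operatorname{codim}}
\def\depth{\operatorname{depth}}
\def\gr{\operatorname{gr}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Sing{\operatorname{Sing}}
\def\Spec{\operatorname{Spec}}
\def\Supp{\operatorname{Supp}}
\def\Sym{\operatorname{Sym}}
\def\fraka{\mathfrak{a}}
\def\frakm{\mathfrak{m}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\calA{\mathcal{A}}
\def\calC{\mathcal{C}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calH{\mathcal{H}}
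\def\calI{\mathcal{I}}
\def\calJ{\mathcal{J}}
\def\calL{\mathcal{L}}
\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}
\def\calT{\mathcal{T}}
\def\hX{\widehat{X}}
\def\uA{\underline{\calA}}
\def\uJ{\underline{\calJ}}
\def\uO{\underline{\Omega}}
\def\pD{{}^{\mathrm{p}}\!D}
\def\Dcoh{D^b_{\mathrm{coh}}}

\begin{document}
\title[The order and the range of stabilization]{The order and the range of stabilization for the cohomology of thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=V(\calI)$ be an arbitrary closed subscheme of $\PP^n$, with thickenings $X_t=V(\calI^t)$. In characteristic zero, and for $k$ less than the depth of $X_t$ at all closed points and all singular points of $X$, we prove that $H^k(X_t,\calO(j))$ vanishes if $j<0$, and equals the cohomology of the formal completion if $j\ge0$ and $t\ge j+k+1$. This bound is optimal for every $j$ and $k$. We also determine, in any characteristic, the first degree in which the cohomology of vector bundles on $X_t$ fails to stabilize. As a consequence, for a variety $X$ in characteristic zero, stabilization holds in all degrees below $\dim X$ if and only if $X$ is a local complete intersection whose sheaf $\calT^1_X$ of first order deformations is ample. These results strengthen the stabilization and vanishing theorems of Bhatt, Blickle, Lyubeznik, Singh, and Zhang.
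\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X\subsetneq\PP^n$ is a nonempty closed subscheme over a field, with ideal sheaf $\calI$ and nonsmooth locus $\Sing X$. Set $X_t=V(\calI^t)$, and let $\hX$ be the formal completion of $\PP^n$ along $X$. If $\calF$ is a coherent sheaf on $\PP^n$ that is locally free near $X$, then $H^k(\hX,\calF)$ is the inverse limit along the restriction maps
\begin{equation}
\label{eq:transition}
H^k(X_{t+1},\calF|_{X_{t+1}})\to H^k(X_t,\calF|_{X_t}).
\end{equation}
We address two questions: for which $k$ are these maps eventually isomorphisms, and from which $t$ onwards?

Suppose the characteristic is zero. For smooth $X$, Hartshorne showed that the maps stabilize when $k<\dim X$, \cite[proof of Theorem~8.1]{Hartshorne}. Bhatt, Blickle, Lyubeznik, Singh, and Zhang extended this to local complete intersection (lci) varieties, in the range $k<\codim(\Sing X)$, and proved Kodaira vanishing for the $X_t$ in that range, \cite[Theorems~1.1 and~1.4]{BBLSZ1}. For $\calF=\calO(j)$ and $k<\codim(\Sing X)-1$, they obtained the bound $t\ge\dim X+j+2$, \cite[Remark~2.18]{BBLSZ1}. Later work includes stabilization for lci schemes under a degree condition on the normal module \cite{DM}, asymptotic vanishing for lci schemes \cite{BBLSZ2}, and Kodaira vanishing for determinantal thickenings \cite{Raicu}.

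Our first theorem removes the lci hypothesis and gives the optimal bound on $t$. By a \emph{thickening of order $t$} we mean a closed subscheme $T\subset\PP^n$ that has the same support as $X$, and agrees with $X_t$ away from $\Sing X$. Besides $X_t$, examples are given by the integral closure of $\calI^t$ and, for reduced $X$, by the symbolic power $\calI^{(t)}$. Set
\[
\delta(T)=\min\{\depth\calO_{T,x}\mid x\text{ is a closed point of }X,\text{ or any point of }\Sing X\}.
\]
If $X$ is an lci variety, then $X_t$ is Cohen-Macaulay, so $\delta(X_t)=\codim(\Sing X)$; this is read as $\dim X$ when $X$ is smooth.

\begin{theorem}
\label{thm:order}
Let $X$ be a closed subscheme of $\PP^n$ over a field of characteristic zero. Let $T$ be a thickening of order $t\ge1$, and let $0\le k<\delta(T)$.
\begin{enumerate}[\quad\rm(1)]
\item One has $H^k(T,\calO_T(j))=0$ for all $j<0$.
\item The map $H^k(\hX,\calO(j))\to H^k(T,\calO_T(j))$ is an isomorphism whenever
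\[
t\ge\max\{j,0\}+k+1.
\]
\item Let $\calF$ be a coherent sheaf on $\PP^n$, locally free near $X$, such that $\calF^\vee$ is $r$-regular, where $r\ge-1$. Then $H^k(\hX,\calF)\to H^k(T,\calF|_T)$ is an isomorphism whenever $t\ge r+k+2$.
\end{enumerate}
\end{theorem}

The bounds in (2) and (3) cannot be lowered for any $j,r,k\ge0$, even for smooth $X$; see Example~\ref{ex:sharp}. For lci varieties they cover the degree $k=\codim(\Sing X)-1$, where the bound of \cite{BBLSZ1} gives only injectivity. One degree further, \emph{no} singular lci variety admits a bound that is independent of the embedding, by Example~\ref{ex:nobound}. The proof also computes the groups before they stabilize when $j=0$: if $X$ is a complex lci variety and $Y$ is the punctured affine cone over $X$, then
\[
H^k(X_t,\calO_{X_t})\cong H^k(Y,\CC)/F^tH^k(Y,\CC)\qquad\text{for all }t\ge1\text{ and }k<\codim(\Sing X),
\]
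where $F$ is the Hodge filtration; see Proposition~\ref{prop:hodge}.

In algebraic terms, Theorem~\ref{thm:order} bears on the questions of Eisenbud, Musta\c{t}\u{a}, and Stillman \cite[\S6]{EMS} about approximating local cohomology by $\Ext$ modules:

\begin{corollary}
\label{cor:ext}
Let $R$ be the homogeneous coordinate ring of $\PP^n$ over a field of characteristic zero, and $I$ a homogeneous ideal defining $X$. If $0\le k<\delta(X_t)$ and $t\ge\max\{j,0\}+k+1$, then
\[
{\Ext^{n-k}_R(R/I^t,R)}_{-n-1-j}\to{H^{n-k}_I(R)}_{-n-1-j}
\]
is an isomorphism.
\end{corollary}

Stabilization may persist beyond the range of Theorem~\ref{thm:order}, and our second theorem says exactly where it stops. Let $\sigma(X)$ be the largest integer $m$ such that, for each $\calF$ as above and each $k<m$, the map~\eqref{eq:transition} is an isomorphism for $t\gg0$. Let $\pi\colon E\to X$ be the exceptional divisor of the blowup of $\PP^n$ along $X$, and set $\calL=\calO(E)|_E$. Write $E_a$ for the closure of the set of closed points $e\in E$ with $\depth\calO_{E,e}\le a$. For a nonempty closed set $V\subseteq E$, let $q(\calL|_V)$ be the least $q\ge0$ such that $\calL|_V$ is $q$-ample; the definition is recalled in~\S\ref{sec:range}.

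\begin{theorem}
\label{thm:range}
For a closed subscheme $X$ of $\PP^n$ over any field, one has
\[
\sigma(X)=\min\{a-q(\calL|_{E_a})\mid E_a\neq\emptyset\}.
\]
In characteristic zero, the formula remains true with $E_a\cap\pi^{-1}(Z)$ in place of $E_a$, where $Z\subseteq X$ is any closed set that contains $\Sing X$ and meets each connected component of $X$.
\end{theorem}

Neither the last assertion nor Theorem~\ref{thm:order} extends to positive characteristic, by \cite[Example~5.5]{BBLSZ1}. The formula becomes explicit in the following cases. For $X$ lci with normal bundle $\calN$, the cokernel $\calT^1_X$ of $\calT_{\PP^n}|_X\to\calN$ is the sheaf of first order deformations of $X$; it is intrinsic to $X$, and its support is $\Sing X$. Let $q(\calT^1_X)$ be the least $q\ge0$ such that $\calO(1)$ is $q$-ample on $\PP(\calT^1_X)$. We call $\calT^1_X$ \emph{ample} if $q(\calT^1_X)=0$, a condition that includes the case $\calT^1_X=0$.

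\begin{corollary}
\label{cor:range}
Let $X$ be a closed subscheme of $\PP^n$ over a field of characteristic zero.
\begin{enumerate}[\quad\rm(1)]
\item One has $\sigma(X)\ge\liminf_t\delta(X_t)$, with equality if $\Sing X$ is finite.
\item If $X$ is lci of pure dimension $d$, then $\sigma(X)=d-q(\calT^1_X)$. In particular, $\sigma(X)$ does not depend on the embedding.
\item If $X$ is reduced of pure dimension $d$, then $\sigma(X)\ge d$ if and only if $X$ is lci and $\calT^1_X$ is ample.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:order} is proved in~\S\ref{sec:order}, by mapping $\calO_T$ to a complex that is assembled from Du Bois complexes. That this map is injective on cohomology is seen on the smooth locus, a device taken from \cite[\S3]{BBLSZ1}. The idea of comparing thickenings with the Du Bois complex is due to Bhatt~\cite{Bhatt}. Chen, Dirks, and Olano \cite{CDO} used it to show that the Hodge filtration on local cohomology factors through the $\Ext$ sheaves of symbolic powers, and our construction is in the same spirit. The limit $H^k(\hX,\calO(j))$ itself is understood by \cite{Ogus, LSW, BBLSZ1}, and we use its value.

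Theorem~\ref{thm:range} is proved in~\S\ref{sec:range}, without Hodge theory. Partial ampleness of the exceptional divisor was introduced as a measure of the positivity of a subscheme by Ottem \cite{Ottem}; see also \cite{Halic}. The additional ingredients here are a criterion that accounts for the failure of $E$ to be Cohen-Macaulay, and a descent along partial derivatives that confines the problem to the singular locus.

\section{The order of stabilization}
\label{sec:order}

The data in Theorem~\ref{thm:order} descend to a finitely generated field. The hypotheses and conclusions are insensitive to field extension; for the inverse limits, one sees this by passing to stable images. We therefore work over $\CC$ in this section, and set $R=\CC[x_0,\dots,x_n]$.

\subsection*{Truncated Taylor expansions}

Let $f\colon W\to\PP^n$ be a morphism with $W$ smooth, not necessarily connected, and let $D\subset W$ be a simple normal crossings divisor. We omit $D$ from the notation when it is empty, and write $(w)$ for a twist by $f^*\calO(w)$. Let $\rho\colon W'\to W$ be the pullback of the $\mathbb{G}_m$-torsor $\mathbb{A}^{n+1}\setminus\{0\}\to\PP^n$, and let $y_i$ be the pullback of $x_i$ to $W'$. Decompose the de Rham complex by weights:
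\[
\rho_*\Omega^\bullet_{W'}(\log\rho^{-1}D)=\bigoplus_w\calA_w(W,D).
\]
Contraction $\iota$ with the Euler vector field gives exact sequences
\begin{equation}
\label{eq:euler}
0\to\Omega^p_W(\log D)(w)\to\calA^p_w\stackrel{\iota}{\to}\Omega^{p-1}_W(\log D)(w)\to0,
\end{equation}
and $d\iota+\iota d$ is multiplication by $w$ on $\calA_w$. Let $F^s\calA_w$ be the subcomplex of forms of degree at least $s$.

Adjoin to $\bigoplus_w\calA_w$ polynomial variables $z_0,\dots,z_n$ of weight $1$ and cohomological degree $0$, with $dz_i=-dy_i$. The elements $\alpha z^\nu$, where $\alpha$ is a $p$-form and $p+|\nu|\ge t$, span a subcomplex $F^t$. Define $\calJ_{t,j}(W,D)$ to be the weight $j$ part of the quotient by $F^t$. There are two maps of complexes of sheaves of vector spaces,
\begin{align*}
\tau&\colon f^{-1}\calO_{\PP^n}(j)\to\calJ_{t,j}(W,D), & \tau(g)&=\sum_{|\nu|<t}(\partial^\nu g)(y)\,z^\nu/\nu!,\\
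\mu&\colon\calA_0(W,D)\otimes_\CC R_j\to\calJ_{t,j}(W,D), & \mu(\alpha\otimes g)&=\alpha\cdot g(y+z).
\end{align*}
Both commute with the differentials because $d(y_i+z_i)=0$. All these constructions are functorial in $(W,D)$.

\begin{lemma}
\label{lem:filtration}
Let $G_a\subseteq\calJ_{t,j}(W,D)$, for $0\le a<t$, be the subcomplex of elements of degree at most $a$ in $z$. Then
\[
\gr_a^G=(\calA_{j-a}/F^{t-a}\calA_{j-a})\otimes R_a.
\]
If $a\neq j$, there is a functorial quasi-isomorphism
\[
\gr^G_a\to\Omega^p_W(\log D)(j-a)[-p]\otimes R_a,\qquad\text{where }p=t-a-1.
\]
If $0\le j<t$, then $\mu$ takes values in $G_j$, and the induced map $\calA_0\otimes R_j\to\gr^G_j$ is the projection.
\end{lemma}

\begin{proof}
Identify $\CC[z]_a$ with $R_a$. The first and last assertions follow from the definitions. If $w\neq0$, then $\calA_w$ is acyclic, and $\calA^p_w=d\calA^{p-1}_w\oplus\ker\iota$, the projection to the second summand being $\iota d/w$. By~\eqref{eq:euler}, this projection is a quasi-isomorphism from $\calA_w/F^{p+1}\calA_w$ to $\Omega^p_W(\log D)(w)[-p]$.
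\end{proof}

\begin{lemma}
\label{lem:poincare}
If $W$ is a smooth locally closed subscheme of $\PP^n$, with $t$-th thickening $W_t$, then $\tau$ induces a quasi-isomorphism $\calO_{W_t}(j)\to\calJ_{t,j}(W)$.
\end{lemma}

\begin{proof}
We work on the cone $W'$, with ideal sheaf $\calI'$, and take weight $j$ parts afterwards. The map $\tau$ sends $\calI'^s$ into $F^s$, so it is enough to consider graded pieces. Set $\calE=\bigoplus\calO_{W'}z_i$. The maps $g\mapsto\sum(\partial_ig)z_i$ and $z_i\mapsto-dy_i$ form the conormal sequence
\[
0\to\calI'/\calI'^2\to\calE\to\Omega^1_{W'}\to0.
\]
The $s$-th graded piece of $\tau$ is the augmentation of the associated Koszul complex
\[
0\to\Sym^s(\calI'/\calI'^2)\to\Sym^s\calE\to\Omega^1_{W'}\otimes\Sym^{s-1}\calE\to\cdots\to\Omega^s_{W'}\to0,
\]
which is exact in characteristic zero.
\end{proof}

For the rest of the section, fix a thickening $T$ of order $t$ and an integer $0\le k<\delta(T)$. Set $U=X\setminus\Sing X$. We record three consequences of the definition of $\delta(T)$. First, each irreducible component of $X$ has dimension greater than $k$. Second, $\calO_T(j)$ has no cohomology with support in $\Sing X$ in degrees at most $k$, so
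\begin{equation}
\label{eq:restrict}
H^k(T,\calO_T(j))\to H^k(U,\calO_T(j))\quad\text{is injective}.
\end{equation}
Third, $U$ is dense in $X$, since $\calO_T$ has depth zero at generic points. If $g$ is a local section of the ideal of $T$, its derivatives of order less than $t$ vanish at the points of $U$, and hence at all points of $X$. Thus $\tau$ factors through $f^{-1}\calO_T(j)$ whenever $f(W)\subseteq X$.

\begin{proof}[Proof of Theorem~\ref{thm:order}~(1)]
Let $f\colon W\to X_{\mathrm{red}}$ be a resolution of singularities that is an isomorphism over $U$, such that $D=W\setminus U$ is a simple normal crossings divisor. Steenbrink's vanishing theorem \cite[Theorem~2~(a$'$)]{Steenbrink}, applied to each component, says that
\[
H^i(W,\Omega^p_W(\log D)(w))=0\qquad\text{for }w<0\text{ and }i+p\le k.
\]
For $j<0$, Lemma~\ref{lem:filtration} therefore gives $H^k(W,\calJ_{t,j}(W,D))=0$. By Lemma~\ref{lem:poincare}, the map $\tau\colon\calO_T(j)\to Rf_*\calJ_{t,j}(W,D)$ is a quasi-isomorphism over $U$. Hence the injection~\eqref{eq:restrict} factors through the zero group.
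\end{proof}

\subsection*{Comparison with Du Bois complexes}

Choose a proper hypercover $\epsilon\colon X_\bullet\to X_{\mathrm{red}}$ with smooth projective terms, and set
\[
\uO^p=R\epsilon_*\Omega^p_{X_\bullet},\qquad\uA_0=R\epsilon_*\calA_0(X_\bullet),\qquad\uJ_{t,j}=R\epsilon_*\calJ_{t,j}(X_\bullet).
\]
These inherit the filtrations and maps introduced above. The Du Bois complex $\uO^p$ lies in $\Dcoh(X)$, and restricts to $\Omega^p_U$ on $U$, \cite{DuBois}. By~\eqref{eq:euler} and Lemma~\ref{lem:poincare}, it follows that $\tau\colon\calO_T(j)\to\uJ_{t,j}$ is a quasi-isomorphism over $U$. In view of~\eqref{eq:restrict},
\begin{equation}
\label{eq:tau}
\tau\colon H^k(T,\calO_T(j))\to H^k(X,\uJ_{t,j})\quad\text{is injective}.
\end{equation}

We now pass to the analytic topology. Our complexes have coherent terms, and their maps are differential operators, so by GAGA this does not change hypercohomology on $X$. Locally on a smooth $W$, one has $\calA_0(W)=\Omega^\bullet_W\oplus\Omega^\bullet_W\wedge du/u$, with $u$ a fiber coordinate. Thus $\calA_0(W)$ is locally quasi-isomorphic to $\CC\oplus\CC[-1]$, and $f^{-1}\calA_0(\PP^n)\to\calA_0(W)$ is a quasi-isomorphism. Writing $|_X$ for the topological inverse image, we get a commutative diagram
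\begin{equation}
\label{eq:diagram}
\begin{CD}
\calA_0(\PP^n)|_X\otimes R_j @>{\mu}>> \calJ_{t,j}(\PP^n)|_X @<{\tau}<{\simeq}< \calO_{\PP^n}(j)|_X\\
@V{\simeq}VV @VVV @VVV\\
\uA_0\otimes R_j @>{\mu}>> \uJ_{t,j} @<{\tau}<< \calO_T(j).
\end{CD}
\end{equation}
The marked maps are quasi-isomorphisms by cohomological descent and by Lemma~\ref{lem:poincare}. In the derived category, the lower map $\mu$ therefore factors through $\calO_{\PP^n}(j)|_X\to\calO_T(j)$.

Let $Y$ be the punctured affine cone over $X$. For smooth $W$, compactify $W'$ to a $\PP^1$-bundle over $W$. The sheaf of $p$-forms on this bundle with logarithmic poles along the boundary is the pullback of $\calA^p_0(W)$, so its derived direct image is $\calA_0^p(W)$. Consequently $(\uA_0,F)$ computes $H^*(Y,\CC)$ with its Hodge filtration, and the degeneration of the Hodge spectral sequence \cite[\S8.1]{Deligne} gives
\begin{equation}
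\label{eq:degeneration}
H^k(X,\uA_0/F^s\uA_0)=H^k(Y,\CC)/F^sH^k(Y,\CC).
\end{equation}

Recall that $\CC_X$ lies in $\pD^{\ge m}$, for the perverse $t$-structure, if and only if $\calH^i_S(\CC_X)=0$ for all closed subvarieties $S\subseteq X$ and all $i<m-\dim S$. By the Riemann-Hilbert correspondence, this is equivalent to the vanishing of the algebraic local cohomology sheaves $\calH^i_X(\calO_{\PP^n})$ for $i>n-m$; see \cite{RSW}. The \emph{depth} of a complex at a closed point $x$ is the least $i$ for which $H^i_x$ is nonzero. We need the following known results.

\begin{theorem}
\label{thm:known}
Suppose that $\CC_X\in\pD^{\ge m}$.
\begin{enumerate}[\quad\rm(i)]
\item One has $H^i(X,\uO^p(w)[-p])=0$ for all $p$, all $w<0$, and all $i<m$.
\item Each $\uO^p[-p]$ has depth at least $m$ at every closed point.
\item For $i<m$, there is an isomorphism of graded $R$-modules
\[
\bigoplus\nolimits_jH^i(\hX,\calO(j))\cong H^i(Y,\CC)\otimes R.
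\]
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (i) is \cite[Theorem~C]{PS}; its proof, which applies Saito's vanishing theorem to the modules $\calH^i_X(\calO_{\PP^n})$, does not require $X$ to be irreducible. Assertion (ii) is due to Musta\c{t}\u{a} and Popa \cite{MP}, and follows from (i) by Lemma~\ref{lem:twists} below.

For (iii), the proof of \cite[Theorem~2.2]{BBLSZ1} shows that $\bigoplus_j\varprojlim_s{H^{i+1}_\frakm(R/I^s)}_j$ is a free $R$-module generated in degree zero, where $I$ defines $X$ and $\frakm=(x_0,\dots,x_n)$. By \cite[Theorem~3.1]{LSW}, its rank is that of $H^{2n-i}(\CC^{n+1}\setminus V(I),\CC)$, which is that of the reduced cohomology $\widetilde H^i(Y,\CC)$ by Alexander duality. This module is $\bigoplus_jH^i(\hX,\calO(j))$ if $i\ge1$, and is the quotient of the latter by $R$ if $i=0$.
\end{proof}

The next lemma shows that the depth of a single thickening suffices to put us in this situation. It is close to the circle of ideas in \cite{MP, CDO}; we give a direct argument.

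\begin{lemma}
\label{lem:perverse}
If $t>k$, then $\CC_X\in\pD^{\ge k+1}$.
\end{lemma}

\begin{proof}
Certainly $\CC_X\in\pD^{\ge0}$. We assume $\CC_X\in\pD^{\ge m}$ with $0\le m\le k$, and prove that $\CC_X\in\pD^{\ge m+1}$.

Let $S\subseteq X$ be a closed subvariety of dimension $s$. By Scheja's theorem \cite{Scheja}, the analytic local cohomology $\calH^i_S(\calO_{\PP^n})$ vanishes for $i<n-s$. A bounded coherent complex on $\PP^n$ of depth at least $e$ at all closed points is locally represented by a bounded complex of free modules in degrees at least $e-n$. Hence $\calH^i_S$ of such a complex vanishes for $i<e-s$. In particular, $\calH^i_S(\calO_T)=0$ for $i\le m-s$, because $\delta(T)>m$.

By Lemma~\ref{lem:filtration}, the cone of $\mu\colon\uA_0\to\uJ_{t,0}$ is an iterated extension of $F^t\uA_0[1]$ and of complexes $\uO^p(w)[-p]$. The former lies in degrees at least $t-1\ge m$, and the latter have depth at least $m$ by Theorem~\ref{thm:known}~(ii). Thus $\calH^i_S$ of the cone vanishes for $i<m-s$, and
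\[
\mu\colon\calH^i_S(\uA_0)\to\calH^i_S(\uJ_{t,0})
\]
is injective for $i\le m-s$. This map factors through $\calH^i_S(\calO_T)=0$ by~\eqref{eq:diagram}. Since $\CC_X$ is locally a direct summand of $\uA_0$, we conclude that $\calH^i_S(\CC_X)=0$ for $i\le m-s$.
\end{proof}

\begin{proposition}
\label{prop:hodge}
Assume that $\CC_X\in\pD^{\ge k+1}$, as is the case if $t>k$ or if $X$ is lci. Suppose that $j=0$, or that $0\le j\le t-k-1$. Then $H^k(\hX,\calO(j))\to H^k(T,\calO_T(j))$ is surjective, and
\[
H^k(T,\calO_T(j))\cong\big(H^k(Y,\CC)/F^{t-j}H^k(Y,\CC)\big)\otimes R_j.
\]
\end{proposition}

\begin{proof}
Consider the filtration $G$ on $\uJ_{t,j}$. For $a>j$, the complex $\gr^G_a$ has no hypercohomology in degrees at most $k$, by Lemma~\ref{lem:filtration} and Theorem~\ref{thm:known}~(i). Hence $H^k(X,G_j)=H^k(X,\uJ_{t,j})$. For $0\le a<j$, the complex $\gr^G_a$ lies in degrees at least $t-a-1\ge t-j>k$. Hence the second of the maps
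\[
H^k(Y,\CC)\otimes R_j\stackrel{\mu}{\to}H^k(X,G_j)\to H^k(X,\gr^G_j)=\big(H^k(Y,\CC)/F^{t-j}\big)\otimes R_j
\]
is injective; the equality is~\eqref{eq:degeneration}. The composite is the projection. It follows that the second map is bijective, and that $\mu$ is onto $H^k(X,\uJ_{t,j})$. By~\eqref{eq:diagram}, the composite
\[
H^k(X,\calO_{\PP^n}(j)|_X)\to H^k(\hX,\calO(j))\to H^k(T,\calO_T(j))\stackrel{\tau}{\to}H^k(X,\uJ_{t,j})
\]
is then surjective. Since $\tau$ is injective by~\eqref{eq:tau}, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}~(2) and (3)]
In (2) we have $t>k$, so Theorem~\ref{thm:known}~(iii) applies by Lemma~\ref{lem:perverse}. If $j<0$, both groups vanish. If $j\ge0$, then $F^{t-j}H^k(Y,\CC)=0$ since $t-j>k$. By Proposition~\ref{prop:hodge}, the map is a surjection between vector spaces of the same finite dimension.

For (3), the sheaf $\calF^\vee$ has a resolution whose $p$-th term is a sum of copies of $\calO(-r-p)$, \cite[Proposition~1.8.8]{Lazarsfeld}. Its dual $Q^\bullet$ is a locally split resolution of $\calF$ near $X$, so it remains a resolution on each thickening. By (2), the restriction map from $\hX$ to $T$ is bijective on $H^i(Q^p)$ whenever $i\le k$ and $p+i\le k+1$. For the subcomplex $Q^{\ge1}$, the restriction map is therefore bijective on hypercohomology in degrees at most $k$, and injective in degree $k+1$. Now apply the five lemma to the cohomology sequences of $0\to Q^{\ge1}\to Q^\bullet\to Q^0\to0$.
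\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
By graded local duality, the dual of the given map is
\[
\varprojlim\nolimits_s{H^{k+1}_\frakm(R/I^s)}_j\to{H^{k+1}_\frakm(R/I^t)}_j.
\]
For $k\ge1$ this is the map of Theorem~\ref{thm:order}~(2). For $k=0$, it is obtained from that map by dividing both sides by the image of $R_j$.
\end{proof}

\section{The range of stabilization}
\label{sec:range}

We return to an arbitrary ground field and to the Zariski topology. Set $\calC_t=\calI^t/\calI^{t+1}$.

\begin{lemma}
\label{lem:graded}
One has $\sigma(X)\ge m$ if and only if, for each $j$ and each $k<m$, the group $H^k(X,\calC_t(j))$ vanishes for $t\gg0$.
\end{lemma}

\begin{proof}
Necessity follows from the sequence $0\to\calC_t\to\calO_{X_{t+1}}\to\calO_{X_t}\to0$. Conversely, dualizing a resolution of $\calF^\vee$ by sums of line bundles gives a right resolution of $\calC_t\otimes\calF$ by sums of twists of $\calC_t$, the twists being independent of $t$. Thus $H^k(X,\calC_t\otimes\calF)=0$ for $k<m$ and $t\gg0$. The maps~\eqref{eq:transition} are then eventually injective, and hence eventually bijective, as the groups are finite dimensional.
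\end{proof}

The following standard fact makes such vanishing uniform in the twist.

\begin{lemma}
\label{lem:twists}
Let $M\in\Dcoh(\PP^n)$. If $H^k(\PP^n,M(j))=0$ for all $k<m$ and for $n+1$ consecutive values of $j$, then the same holds for all smaller $j$. This vanishing holds for all $j\ll0$ if and only if $M$ has depth at least $m$ at every closed point.
\end{lemma}

\begin{proof}
The Koszul complex on the variables is a right resolution of $\calO(j-1)$ by sums of copies of $\calO(j),\dots,\calO(j+n)$, whence the first claim. For $j\ll0$, Serre duality and Serre vanishing identify the dual of $H^k(M(j))$ with the sections of the globally generated sheaf $\calE xt^{n-k}(M,\omega_{\PP^n})(-j)$. The second claim follows by local duality.
\end{proof}

\subsection*{Partial ampleness on the support of a complex}

A line bundle $\calL$ on a projective scheme $V$ is \emph{$a$-ample} if, for each coherent sheaf $\calF$, one has $H^i(V,\calF\otimes\calL^t)=0$ for $i>a$ and $t\gg0$; this is the naive $a$-ampleness of \cite{Totaro}. We allow $a<0$, in which case the condition says that $V$ is empty. It suffices to take for $\calF$ the integer powers of one ample line bundle, \cite[Lemma~2.10]{BBLSZ1}. The property passes to closed subschemes, and by d\'evissage it may be checked on the reduced irreducible components.

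For $M\in\Dcoh(V)$, set $S_a(M)=\bigcup_{b\le a}\Supp\calH^{-b}(M)$.

\begin{proposition}
\label{prop:support}
Let $E$ be a projective scheme, $\calL$ a line bundle, $\calM$ an ample line bundle, and $M\in\Dcoh(E)$. The following are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item For each $j$, one has $H^i(E,M\otimes\calM^j\otimes\calL^t)=0$ for $i>0$ and $t\gg0$.
\item For each integer $a$, the restriction of $\calL$ to $S_a(M)$ is $a$-ample.
\end{enumerate}
When these hold, the vanishing in {\rm(1)} holds with any coherent sheaf in place of $\calM^j$, the tensor product being derived.
\end{proposition}

\begin{proof}
The last assertion follows from (1) on resolving the sheaf by sums of powers of $\calM$; only finitely many terms of the resolution affect cohomology in positive degrees.

If (2) holds, then $H^{i+a}(E,\calH^{-a}(M)\otimes\calM^j\otimes\calL^t)=0$ for $i>0$ and $t\gg0$, and the hypercohomology spectral sequence gives (1).

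Assume (1), fix $a$, and let $V\subseteq S_a(M)$ be an integral closed subscheme. We show that $\calL|_V$ is $a$-ample. By noetherian induction, we may assume this for all proper closed subschemes of $V$. Let $M_V$ be the derived restriction of $M$ to $V$. By the first paragraph,
\begin{equation}
\label{eq:MV}
H^i(V,M_V\otimes\calM^j\otimes\calL^t)=0\qquad\text{for each }j,\text{ for }i>0\text{ and }t\gg0.
\end{equation}
At the generic point of $V$, the top nonzero cohomology of $M$ lies in a degree $-b$ with $b\le a$. By Nakayama's lemma, the coherent sheaf $\calH^{-b}(M_V)$ has a nonzero generic stalk, and the generic stalk of $\calE xt^b_V(M_V,\calO_V)$ is the dual vector space. For $r\gg0$, the twists of these two sheaves by $\calM^r$ are globally generated, and by Serre vanishing their sections come from $H^{-b}(V,M_V\otimes\calM^r)$ and $\Ext^b_V(M_V,\calM^r|_V)$, respectively. Choosing two sections that pair nontrivially at the generic point, we obtain morphisms
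\[
\calO_V\to M_V\otimes\calM^r[-b]\to\calM^{2r}|_V
\]
whose composite is a nonzero section $s$. Let $V'\subsetneq V$ be its zero scheme. For $i>a$, consider the exact sequence
\[
H^i(V,\calM^{j-2r}\otimes\calL^t)\stackrel{s}{\to}H^i(V,\calM^j\otimes\calL^t)\to H^i(V',\calM^j\otimes\calL^t).
\]
For $t\gg0$, the last group is zero by induction. The first map factors through the group $H^{i-b}(V,M_V\otimes\calM^{j-r}\otimes\calL^t)$, which is zero by~\eqref{eq:MV}. Thus the middle group vanishes.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:range}]
One has $R\pi_*\calL^{-t}=\calC_t$ for $t\gg0$. Let $\omega^\bullet_E$ be the dualizing complex of $E$. For a bounded complex $K$ of vector bundles on $\PP^n$, duality on $E$ gives
\begin{equation}
\label{eq:duality}
H^k(X,\calC_t\otimes K(j))^\vee=H^{m-k}\big(E,\ \omega_E^\bullet[-m]\otimes\pi^*K^\vee\otimes\pi^*\calO(-j)\otimes\calL^t\big).
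\end{equation}
Take $K=\calO$, and $\calM=\pi^*\calO(e)\otimes\calL^{-1}$ with $e$ large enough that $\calM$ is ample. By Lemma~\ref{lem:graded} and Proposition~\ref{prop:support}, one has $\sigma(X)\ge m$ if and only if $\calL$ is $a$-ample on $S_a(\omega^\bullet_E[-m])$ for each $a$. By local duality this set is $E_{a+m}$, and the formula follows.
\end{proof}

\subsection*{Reduction to the singular locus}

Let $R$ be the homogeneous coordinate ring of $\PP^n$, and $I$ the ideal of $X$. The partial derivatives induce $\calO_X$-linear maps
\[
\partial_i\colon\calC_t(j)\to\calC_{t-1}(j-1),\qquad0\le i\le n.
\]

\begin{lemma}
\label{lem:derivation}
There is a homogeneous ideal $\fraka\subseteq R$, with zero set $\Sing X$, such that for each form $s\in\fraka$ there are forms $a_0,\dots,a_n\in I$ with
\[
\sum\nolimits_ia_i\partial_i=t\cdot s\qquad\text{as maps }\calC_t(j)\to\calC_t(j+\deg s),\text{ for all }t\ge1\text{ and all }j.
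\]
\end{lemma}

\begin{proof}
Let $\fraka$ be the annihilator of the class of the identity in the cokernel of
\[
\Hom_R(\Omega^1_R/I\Omega^1_R,\,I/I^2)\to\Hom_R(I/I^2,\,I/I^2).
\]
Its zero set is the locus where $I/I^2\to\Omega^1_R/I\Omega^1_R$ is not split injective, which is the nonsmooth locus of $\Spec R/I$. For a form $s\in\fraka$, there is a homogeneous derivation $\theta=\sum a_i\partial_i$ with $a_i\in I$ such that $\theta(g)\equiv sg\bmod I^2$ for $g\in I$. By the Leibniz rule, $\theta(g)\equiv tsg\bmod I^{t+1}$ for $g\in I^t$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:range}]
Let $m$ be the minimum formed with the sets $E_a\cap\pi^{-1}(Z)$. The first assertion gives $\sigma(X)\le m$, and we prove the opposite inequality.

Choose forms $s_1,\dots,s_r\in\fraka$ whose common zero set is $Z$. Let $K$ be their Koszul complex, placed in degrees $0,\dots,r$, with $K^0=\calO$. The complex $K^\vee$ lies in nonpositive degrees and is exact away from $Z$, so
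\[
S_a(\omega_E^\bullet[-m]\otimes\pi^*K^\vee)\subseteq E_{a+m}\cap\pi^{-1}(Z).
\]
Proposition~\ref{prop:support} and~\eqref{eq:duality} now show that, for each $j$,
\begin{equation}
\label{eq:koszul}
H^k(X,\calC_t\otimes K(j))=0\qquad\text{for }k<m\text{ and }t\gg0.
\end{equation}

We claim that, for $t\gg0$, the sheaf $\calC_t$ has depth at least $m$ at all closed points $x\in X$. This is true of $\calC_t\otimes K$ by~\eqref{eq:koszul} and Lemma~\ref{lem:twists}. If $x\in Z$ and $i=\depth\calC_{t,x}$, then $H^i_x(\calC_t\otimes K)$ is the annihilator of $(s_1,\dots,s_r)$ in $H^i_x(\calC_t)$. It contains the socle and so is nonzero, whence $i\ge m$. Every irreducible component of $X=\Supp\calC_t$ meets $Z$, so each has dimension at least $m$. This settles the points outside $Z$, where $X$ is smooth and $\calC_t$ is locally free.

We verify the condition of Lemma~\ref{lem:graded} by induction on $k<m$. Fix $j_0$. Using Lemma~\ref{lem:twists}, choose $t_1\ge1$ such that the following hold for all $t\ge t_1$ and all $j\le j_0$: the sheaf $\calC_t$ has depth at least $m$ at closed points; the vanishing~\eqref{eq:koszul} holds; and $H^i(X,\calC_t\otimes K^p(j))=0$ for $i<k$ and all $p$. The last condition is available by the induction hypothesis. It identifies $H^k(X,\calC_t\otimes K(j))$ with the kernel of
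\[
(s_1,\dots,s_r)\colon H^k(X,\calC_t(j))\to\bigoplus\nolimits_lH^k(X,\calC_t(j+\deg s_l)),
\]
so this map is injective. Since $t$ is invertible in the ground field, Lemma~\ref{lem:derivation} shows that it factors through
\[
(\partial_0,\dots,\partial_n)\colon H^k(X,\calC_t(j))\to H^k(X,\calC_{t-1}(j-1))^{\oplus(n+1)},
\]
which is thus injective as well. Iterating, $H^k(X,\calC_t(j_0))$ embeds in a direct sum of copies of $H^k(X,\calC_{t_1}(j_0+t_1-t))$. The latter vanishes for $t\gg0$ by Lemma~\ref{lem:twists}, because $\calC_{t_1}$ has depth greater than $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
We may take the field to be $\CC$.

(1) The inequality follows from Theorem~\ref{thm:order}~(3). For equality, it suffices to show that $\depth\calO_{X_t,x}\ge\sigma(X)$ for each closed point $x$ and $t\gg0$. Let $A=\calO_{\PP^n,x}$, with residue field $\kappa$, and let $i<\sigma(X)$; note that $\sigma(X)\le n-1$, as $E_{n-1}=E$. By Lemmas~\ref{lem:graded} and~\ref{lem:twists}, one has $\Ext^i_A(\kappa,\calC_{t,x})=0$ for $t\gg0$. The transition maps of the inverse system
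\[
\Ext^i_A(\kappa,A/\calI_x^t)\cong\Tor^A_{n-i}(\kappa,A/\calI_x^t)
\]
are therefore eventually injective. Since $n-i>0$, this system is pro-zero by the Artin-Rees lemma, so its terms vanish for $t\gg0$.

(2) The dual of $H^k(X,\calC_t(j))$ is $H^{d-k}(X,\Sym^t\calN\otimes\omega_X(-j))$, and $\omega_X$ is invertible. By Lemma~\ref{lem:graded} and \cite[Lemmas~2.10 and~2.11]{BBLSZ1}, it follows that $\sigma(X)=d-q(\xi)$, where $\xi$ is the tautological line bundle on $\PP(\calN)$. The partial derivatives give a map $\calO_X^{n+1}\to\calN(-1)$ with cokernel $\calT^1_X(-1)$. Equivalently, they are sections of $\xi\otimes\calO_X(-1)$ with common zero scheme $\PP(\calT^1_X)$. In the factorization
\[
\xi^{e+1}=(\xi\otimes\calO_X(-1))^e\otimes(\xi\otimes\calO_X(e)),
\]
the last factor is ample for $e\gg0$. Hence the augmented base locus of $\xi$ lies in $\PP(\calT^1_X)$. By Brown's theorem \cite[Theorem~1.1]{Brown}, a line bundle on a complex projective scheme is $q$-ample, for $q\ge0$, if and only if its restriction to its augmented base locus is. Thus $q(\xi)=q(\calT^1_X)$.

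(3) In view of (2), we need only show that $\sigma(X)\ge d$ forces $X$ to be lci; the argument parallels one for ample subschemes in \cite{Ottem}. Let $x$ be a closed point. As $\calL^{-1}$ is ample on $\pi^{-1}(x)$, one has $q(\calL)\ge\dim\pi^{-1}(x)=\ell-1$, where $\ell$ is the analytic spread of $\calI_x$. Theorem~\ref{thm:range}, with $a=n-1$, gives $d\le n-\ell$. Thus $\calI_x$ is a radical ideal of a regular local ring whose analytic spread equals its height. Such an ideal is a complete intersection by Cowsik and Nori \cite{CN}.
\end{proof}

\section{Examples}

We work over $\CC$. The first example shows that the bounds in Theorem~\ref{thm:order} are attained.

\begin{example}
\label{ex:sharp}
Fix $j,k\ge0$. Let $X$ be an abelian variety of dimension greater than $k$, embedded in the hyperplane $x_0=0$ of $\PP^n$; we read $X_0$ as the empty scheme. The kernel of $H^k(X,\CC)\to H^k(Y,\CC)$ consists of multiples of the hyperplane class, so it contains no nonzero class of type $(k,0)$. Hence $F^kH^k(Y,\CC)\neq0$. By Proposition~\ref{prop:hodge} and Theorem~\ref{thm:known}~(iii), some nonzero $\alpha\in H^k(\hX,\calO)$ restricts to zero on $X_k$, and $x_0^j\alpha\neq0$. Multiplication by $x_0^j$ from $\calO_{X_{j+k}}$ to $\calO_{X_{j+k}}(j)$ factors through $\calO_{X_k}$. Therefore
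\[
H^k(\hX,\calO(j))\to H^k(X_{j+k},\calO_{X_{j+k}}(j))
\]
kills $x_0^j\alpha$, and the bound in Theorem~\ref{thm:order}~(2) is optimal.

Next take $\calF=\Omega^1_{\PP^n}(j+1)$, whose dual is $j$-regular, and $t=j+k+1$. By the Euler sequence, on both $\hX$ and $X_t$ the group $H^k(\calF)$ surjects onto the kernel of
\[
H^k(\calO(j))^{\oplus(n+1)}\to H^k(\calO(j+1)).
\]
The source is the same for $\hX$ and for $X_t$. On $\hX$ the map is surjective, and its target does not inject into the target on $X_t$, by the previous paragraph. The kernel is thus strictly larger on $X_t$, so $H^k(\hX,\calF)\to H^k(X_t,\calF|_{X_t})$ is not surjective. Hence the bound in Theorem~\ref{thm:order}~(3) is optimal too.
\end{example}

The next two examples are not covered by \cite[Theorem~1.1]{BBLSZ1}.

\begin{example}
Let $X\subset\PP^6$ be the projective cone over the Segre variety $\PP^1\times\PP^2$, a fourfold that is not lci at its vertex. For the ideal $J\subset S$ of maximal minors of a generic $2\times3$ matrix, $S/J^t$ has projective dimension $3$ for $t\ge2$, \cite{ABW}. Thus $\delta(X_t)=3$ for $t\ge2$, so Theorem~\ref{thm:order} applies for $k\le2$, and $\sigma(X)=3$. This variety is used in \cite[Example~5.6]{BBLSZ1} to show that stabilization can fail without the lci hypothesis. The failure found there, in degree $3$, is the first one.
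\end{example}

\begin{example}
Let $X$ be the zero scheme of a regular section of an ample vector bundle $\calE$ on a smooth projective variety, for instance an effective ample divisor. Then $\calT^1_X$ is a quotient of $\calE|_X$, and so is ample. Hence $\sigma(X)=\dim X$ in every projective embedding, however large the singular locus may be.
\end{example}

Finally, for each singular lci variety, Theorem~\ref{thm:order} reaches up to the first degree in which a bound independent of the embedding is impossible. This is so even when $\sigma(X)$ is larger, as in the preceding example.

\begin{example}
\label{ex:nobound}
Let $X$ be a singular projective lci variety of dimension $d$. Set $s=\dim\Sing X$ and $k=d-s$, and fix any $t\ge d+2$. The support of $\Sym^t\calT^1_X$ has dimension $s$, so we may choose an embedding so positive that
\[
H^s(X,\Sym^t\calT^1_X\otimes\omega_X(-1))\neq0.
\]
We claim that $H^k(X_{t+1},\calO(1))\to H^k(X_t,\calO(1))$ is not injective.

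Let $B$ be the Koszul complex of $\calT_{\PP^n}|_X\to\calN$ with terms $B^{-i}=\wedge^i\calT_{\PP^n}\otimes\Sym^{t-i}\calN$. Then $\calH^0(B)=\Sym^t\calT^1_X$, and $B$ is exact on the smooth locus because $t>d$. Hence $H^s(X,B\otimes\omega_X(-1))\neq0$. By Serre duality,
\[
H^{k-i}(X,\calC_{t-i}\otimes\Omega^i_{\PP^n}(1))\neq0
\]
for some $0\le i\le k$. For $i\ge1$, the dual of $\Omega^i_{\PP^n}(1)$ is $0$-regular, so this group vanishes by Theorem~\ref{thm:order}~(3), applied to $X_{t-i}$ and $X_{t-i+1}$. Thus $H^k(X,\calC_t(1))\neq0$. The claim follows, since $H^{k-1}(X_{t+1},\calO(1))\to H^{k-1}(X_t,\calO(1))$ is surjective by Theorem~\ref{thm:order}~(2).
\end{example}

\begin{thebibliography}{BBLSZ2}

\bibitem[ABW]{ABW} K.~Akin, D.~A.~Buchsbaum, and J.~Weyman, \emph{Resolutions of determinantal ideals: the submaximal minors}, Adv. Math. \textbf{39} (1981), 1--30.

\bibitem[Bh]{Bhatt} B.~Bhatt, \emph{Completions and derived de Rham cohomology}, arXiv:1207.6193.

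\bibitem[BBLSZ1]{BBLSZ1} B.~Bhatt, M.~Blickle, G.~Lyubeznik, A.~K.~Singh, and W.~Zhang, \emph{Stabilization of the cohomology of thickenings}, Amer. J. Math. \textbf{141} (2019), 531--561; numbering as in arXiv:1605.09492.

\bibitem[BBLSZ2]{BBLSZ2} B.~Bhatt, M.~Blickle, G.~Lyubeznik, A.~K.~Singh, and W.~Zhang, \emph{An asymptotic vanishing theorem for the cohomology of thickenings}, Math. Ann. \textbf{380} (2021), 161--173.

\bibitem[Br]{Brown} M.~V.~Brown, \emph{Big $q$-ample line bundles}, Compos. Math. \textbf{148} (2012), 790--798.

\bibitem[CDO]{CDO} Q.~Chen, B.~Dirks, and S.~Olano, \emph{Filtrations on local cohomology and injectivity theorems}, arXiv:2609.16196.

\bibitem[CN]{CN} R.~C.~Cowsik and M.~V.~Nori, \emph{On the fibres of blowing up}, J. Indian Math. Soc. \textbf{40} (1976), 217--222.

\bibitem[DM]{DM} H.~Dao and J.~Monta\~no, \emph{On asymptotic vanishing behavior of local cohomology}, Math. Z. \textbf{295} (2020), 73--86.

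\bibitem[De]{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[Du]{DuBois} Ph.~Du~Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981), 41--81.

\bibitem[EMS]{EMS} D.~Eisenbud, M.~Musta\c{t}\u{a}, and M.~Stillman, \emph{Cohomology on toric varieties and local cohomology with monomial supports}, J. Symbolic Comput. \textbf{29} (2000), 583--600.

\bibitem[Hal]{Halic} M.~Halic, \emph{Partially ample subvarieties of projective varieties}, arXiv:1805.06926.

\bibitem[Har]{Hartshorne} R.~Hartshorne, \emph{Ample vector bundles}, Publ. Math. IH\'ES \textbf{29} (1966), 63--94.

\bibitem[La]{Lazarsfeld} R.~Lazarsfeld, \emph{Positivity in algebraic geometry, I}, Springer, Berlin, 2004.

\bibitem[LSW]{LSW} G.~Lyubeznik, A.~K.~Singh, and U.~Walther, \emph{Local cohomology modules supported at determinantal ideals}, J. Eur. Math. Soc. \textbf{18} (2016), 2545--2578.

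\bibitem[MP]{MP} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension}, Forum Math. Pi \textbf{10} (2022), e22.

\bibitem[Og]{Ogus} A.~Ogus, \emph{Local cohomological dimension of algebraic varieties}, Ann. of Math. (2) \textbf{98} (1973), 327--365.

\bibitem[Ot]{Ottem} J.~C.~Ottem, \emph{Ample subvarieties and $q$-ample divisors}, Adv. Math. \textbf{229} (2012), 2868--2887.

\bibitem[PS]{PS} M.~Popa and W.~Shen, \emph{Du Bois complexes of cones over singular varieties, local cohomological dimension, and $K$-groups}, arXiv:2406.03593.

\bibitem[Ra]{Raicu} C.~Raicu, \emph{Regularity and cohomology of determinantal thickenings}, Proc. Lond. Math. Soc. (3) \textbf{116} (2018), 248--280.

\bibitem[RSW]{RSW} T.~Reichelt, M.~Saito, and U.~Walther, \emph{Topological calculation of local cohomological dimension}, J. Singul. \textbf{26} (2023), 13--22.

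\bibitem[Sc]{Scheja} G.~Scheja, \emph{Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen}, Math. Ann. \textbf{144} (1961), 345--360.

\bibitem[St]{Steenbrink} J.~H.~M.~Steenbrink, \emph{Vanishing theorems on singular spaces}, Ast\'erisque \textbf{130} (1985), 330--341.

\bibitem[To]{Totaro} B.~Totaro, \emph{Line bundles with partially vanishing cohomology}, J. Eur. Math. Soc. \textbf{15} (2013), 731--754.

\end{thebibliography}

\end{document}
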